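\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pb}{\textsc{Diameter-Tree}\xspace}
\newcommand{\tw}{{\sf tw}}
\newcommand{\diam}{{\sf diam}}
\newcommand{\np}{{\sf NP}\xspace}
\newcommand{\fpt}{{\sf FPT}\xspace}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}

\begin{document}
\title{Tight bounds for finding a spanning tree with minimum reload cost diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The \pb problem asks whether an edge-colored graph has a spanning tree in which every path has reload cost at most $k$. Baste, G\"oz\"upek, Paul, Sau, Shalom, and Thilikos solved it in time $(k^{\Delta\cdot\tw}\cdot\Delta\cdot\tw)^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$ on graphs of treewidth $\tw$ and maximum degree $\Delta$. We improve this to $(k+2)^{\Ocal(\Delta\cdot\tw)}\cdot n^{\Ocal(1)}$ and determine the leading constant in the exponent. Let $\beta=(\lfloor k/2\rfloor+2)^{\lfloor\Delta/2\rfloor}$. Given a tree decomposition of width $w$, our deterministic algorithm runs in time $(\Ocal(\Delta^2\beta))^{w+1}\cdot(n+k)^{\Ocal(1)}$. Under the Primal Pathwidth SETH, for all fixed $k\geq0$ and $\Delta\geq3$, the base cannot be lowered to $\beta-\varepsilon$ if $\Delta$ is odd, nor to $\beta/(2\Delta)$ if $\Delta$ is even. The optimal base is therefore $\beta$, up to a factor polylogarithmic in $\beta$. We also settle the case of treewidth two, which Baste \emph{et al}.\ left open: with arbitrary costs, the problem is polynomial if $\Delta\leq3$ and \np-hard if $\Delta=4$. This completes its classification for all fixed bounds on $\tw$ and $\Delta$.
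\end{abstract}

\section{Introduction}\label{sec:intro}

In many networks, the expensive part of a route is the change from one kind of link to another. Data has to be converted between technologies, a radio has to be tuned to a new frequency, and goods have to be moved between vehicles. Wirth and Steffan~\cite{WS} modeled this by coloring the edges of a graph and charging a \emph{reload cost}, which depends on the two colors, whenever a path passes from one edge to the next.

Several problems in this model and in related ones have been studied on graphs of small width. Examples are the minimum changeover cost arborescence problem~\cite{GOPSS} and connectivity problems with forbidden transitions~\cite{BLOPS}. For spanning trees with degree constraints, tight running times were obtained in~\cite{BFGHS}.

This article deals with the original problem of~\cite{WS}, called \pb, in which we look for a spanning tree whose most expensive path is as cheap as possible. Wirth and Steffan showed that it is hard to approximate for maximum degree~5, and polynomial for maximum degree~3 under the triangle inequality. Galbiati~\cite{Ga} proved inapproximability for maximum degree~4.

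Baste \emph{et al}.~\cite{BGPSST} studied the problem with three parameters: the cost $k$ of the solution, the treewidth $\tw$, and the maximum degree $\Delta$. They showed that it remains \np-hard when any two of them are bounded by suitable constants, and they gave an \fpt algorithm with running time $(k^{\Delta\cdot\tw}\cdot\Delta\cdot\tw)^{\Ocal(\tw)}\cdot n^{\Ocal(1)}$. To our knowledge, no faster algorithm has appeared since. Their hardness result for $\tw+\Delta$ holds with $\tw\leq3$ and $\Delta\leq3$, and they asked whether the first bound can be lowered to~2.

\medskip
\noindent\textbf{Our results.} We determine how the complexity of \pb depends on the three parameters; see Table~\ref{tab:results}. The relevant quantity is
\[
\beta=\beta(k,\Delta)=\big(\lfloor k/2\rfloor+2\big)^{\lfloor\Delta/2\rfloor}.
\]

\begin{table}[htb]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
 & Baste \emph{et al}.~\cite{BGPSST} & This article\\
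\hline\hline
Running time & $(k^{\Delta\cdot\tw}\cdot\Delta\cdot\tw)^{\Ocal(\tw)}$ & $(\Ocal(\Delta^2\beta))^{\tw+1}$ (Thm~\ref{thm:fpt})\\
\hline
Excluded running time & -- & $(\beta-\varepsilon)^{\tw}$ for odd $\Delta$,\\
(under the pw-SETH) & & $(\beta/(2\Delta))^{\tw}$ for even $\Delta$ (Thm~\ref{thm:lower})\\
\hline
Arbitrary costs & \np-hard for $\tw=3$, $\Delta=3$ & \np-hard for $\tw=2$, $\Delta=4$ (Thm~\ref{thm:np})\\
 & & in {\sf P} for $\tw=2$, $\Delta=3$ (Thm~\ref{thm:poly})\\
\hline
Polynomial costs & $n^{\Ocal(\Delta\cdot\tw^2)}$, {\sf W}[1]-hard & $n^{\Ocal(\Delta\cdot\tw)}$, tight under the ETH (Thm~\ref{thm:w1})\\
\hline
\end{tabular}
\caption{Previous and new results. In the first two rows, polynomial factors are omitted and a tree decomposition of width $\tw$ is given.}\label{tab:results}
\end{table}

Our main result is an algorithm whose running time is single-exponential in the treewidth, with base $\Ocal(\Delta^2\beta)$. We first replace the bound on the diameter by constraints that are local to the vertices. We then show that any system of monotone binary constraints on domains of sizes $r_1,\ldots,r_m$ can be represented by a sum of at most $\sqrt{r_1\cdots r_m}$ products of unary functions. These products are the states of our dynamic programming, and the square root gives the exponent $\Delta/2$.

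We complement the algorithm with a lower bound for every $k\geq0$ and $\Delta\geq3$, under the Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{La}. The bases in the two bounds differ by a factor $\Ocal(\Delta^3)=\Ocal(\log^3\beta)$. Hence, under this hypothesis, the optimal base is $\beta^{1+o(1)}$ as $k+\Delta\to\infty$, regardless of the relative growth of $k$ and $\Delta$.

We also answer the question of~\cite{BGPSST} about treewidth two. With costs encoded in binary, the problem is polynomial on these graphs if $\Delta\leq3$, and \np-hard if $\Delta=4$. Finally, for polynomially bounded costs we obtain the running time $n^{\Ocal(\Delta\cdot\tw)}$ and a matching lower bound.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation. The hardness results are in Section~\ref{sec:hard}, the algorithm for subcubic graphs of treewidth two is in Section~\ref{sec:poly}, and the \fpt algorithm is in Section~\ref{sec:fpt}. Section~\ref{sec:polycosts} treats polynomially bounded costs, and Section~\ref{sec:concl} lists what remains open.

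\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and sets.} Input graphs are simple and connected, and have $n$ vertices. We write $E(v)$ for the set of edges incident to $v$, $[i,j]$ for $\{i,\ldots,j\}$, and $[j]$ for $[1,j]$.

\medskip
\noindent\textbf{Reload costs and definition of the problem.} A \emph{transition} is an unordered pair of distinct edges $e,f$ with a common endpoint. Its cost $c(e,f)$ is a nonnegative integer determined by the colors of $e$ and $f$. In our reductions each edge has its own color, so we specify the costs of the transitions directly. The cost of a path is the total cost of its transitions, and $\diam(T)$ is the largest cost of a path in the tree $T$. We work with the following decision problem, from which the optimum is obtained by binary search.

\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}
\pb\\
\textbf{Input:} An edge-colored graph $G$, reload costs $c$, and an integer $k\geq0$.\\
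\textbf{Question:} Does $G$ have a spanning tree $T$ with $\diam(T)\leq k$?
\end{minipage}}
\medskip

We may assume that no cost exceeds $k+1$, and we call a transition of cost $k+1$ \emph{forbidden}. Throughout, we set
\[
h=\lfloor k/2\rfloor,\qquad q=h+2,\qquad p=\lfloor\Delta/2\rfloor,\qquad\text{so that }\beta=q^p.
\]

\noindent\textbf{Heights.} Let $T$ be a rooted tree, and let $e$ join a vertex $v$ to its parent. The \emph{height} $\eta(e)$ is the largest cost of a descending path that starts with $e$. Thus
\begin{equation}\label{eq:height}
\eta(e)=\max\big(\{0\}\cup\{\eta(f)+c(e,f)\mid f\text{ is a child edge of }v\}\big).
\end{equation}
By considering the topmost vertex of a path, we see that $\diam(T)\leq k$ if and only if
\begin{equation}\label{eq:valid}
\eta(e)\leq k\qquad\text{and}\qquad\eta(f)+\eta(f')+c(f,f')\leq k
\end{equation}
for every edge $e$ of $T$ and every two child edges $f,f'$ of the same vertex.

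\medskip
\noindent\textbf{Tree decompositions.} We use tree decompositions, path decompositions, and parameterized complexity as in~\cite{book}. A tree decomposition can be made \emph{nice} in polynomial time without increasing its width. It then consists of leaf, vertex-introduce, edge-introduce, forget, and join nodes, its root and leaf bags are empty, and each edge is introduced exactly once.

\medskip
\noindent\textbf{Complexity hypotheses.} In the \emph{primal graph} of a CNF formula, two variables are adjacent if they occur in a common clause. The pw-SETH~\cite{La} states that for no $\varepsilon>0$ can \textsc{3-Sat} be solved in time $(2-\varepsilon)^w\cdot|\varphi|^{\Ocal(1)}$, given a path decomposition of width $w$ of the primal graph of $\varphi$. It follows from each of the Set Cover Conjecture, the $k$-Orthogonal Vectors Assumption, and the SETH for clauses of unbounded size. We do not assume the SETH for clauses of bounded size, whose refutation has recently been reported; see the discussion in~\cite{GMOPRZ}. We also use that $t$-\textsc{Clique} is {\sf W}[1]-hard and, under the Exponential Time Hypothesis (ETH), cannot be solved in time $f(t)\cdot n^{o(t)}$ for any computable $f$~\cite{book}.

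\section{Hardness results}\label{sec:hard}

We begin with treewidth two. As in~\cite{BGPSST}, we encode the two sides of a \textsc{Partition} instance by two long paths, and we force a vertex to be a leaf by forbidding its transitions.

\begin{theorem}\label{thm:np}
The \pb problem is \np-hard on graphs with $\tw\leq2$ and $\Delta\leq4$.
\end{theorem}
\begin{proof}
In the \np-hard \textsc{Partition} problem~\cite{GJ}, we are given positive integers $a_1,\ldots,a_N$ of sum $2B$, and we have to split them into two parts of sum $B$. We start with an edge $\rho'\rho$. For $i\in[N]$ and $j\in\{1,2\}$ we add a triangle $s_i^jt_i^ju_i^j$. We add the edges $\rho s_1^j$ and, for $i<N$, the edges $u_i^js_{i+1}^j$. Finally, for each $i$ we add a vertex $m_i$ adjacent to $u_i^1$ and $u_i^2$. The maximum degree is at most~4. Deleting $\rho'$ and the vertices $t_i^j$, which are simplicial of degree at most two, leaves a subdivided ladder. Hence the treewidth is at most~2.

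Let $k=2B$. The transitions $(\rho'\rho,\rho s_1^j)$ cost $B$, and the transition at $t_i^j$ costs $a_i$. The transition at $m_i$ and the transitions $(s_i^ju_i^j,u_i^jm_i)$ are forbidden. All other transitions cost~0.

Let $T$ be a spanning tree with $\diam(T)\leq 2B$. Each $m_i$ is a leaf of $T$, so the sets $I_j=\{i\mid u_i^jm_i\in E(T)\}$ partition $[N]$. The path of $T$ from $\rho'$ to $u_N^j$ contains no $m_i$, and so it goes through $t_i^j$ for every $i\in I_j$. Thus $B+\sum_{i\in I_j}a_i\leq2B$ for $j=1,2$, and $(I_1,I_2)$ is a solution.

Conversely, let $(I_1,I_2)$ be a solution. We take $\rho'\rho$ and all the edges $\rho s_1^j$, $u_i^js_{i+1}^j$, and $s_i^jt_i^j$. If $i\in I_j$ we also take $t_i^ju_i^j$ and $u_i^jm_i$, and otherwise we take $s_i^ju_i^j$. This is a spanning tree without forbidden transitions. A path pays at most $B$ on each of the two sides, and a path that pays $B$ at $\rho$ visits only one side. Hence the diameter is at most $2B$.
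\end{proof}

We now turn to the lower bound on the running time. The idea is that two edges at a vertex can pass a number from one gadget to the next, so that a vertex of degree $\Delta$ stores about $\Delta/2$ numbers. Fix $k\geq0$ and $\Delta\geq3$. If $\Delta$ is odd, let $q_1=\cdots=q_p=q$. If $\Delta$ is even, let
\[
a=\lfloor q/\Delta\rfloor\leq h,\qquad q_1=a+1,\qquad q_2=\cdots=q_p=q-a.
\]
Let $\lambda=q_1\cdots q_p\geq2$. For odd $\Delta$ we have $\lambda=\beta$, and for even $\Delta$ we have
\[
\lambda>\frac q\Delta\cdot q^{p-1}\Big(1-\frac1\Delta\Big)^{p-1}\geq\frac{\beta}{2\Delta}.
\]

A \emph{register} consists of $p$ \emph{cells}, the $i$-th of which takes values in $[0,q_i-1]$. A \emph{program of arity $d$} is a sequence of \emph{instructions}. Each instruction involves at most $d$ cells and has a nonempty list of \emph{options}. An option is a pair $(y,y')$ of assignments to these cells; it \emph{reads} $y$ and \emph{writes} $y'$. A \emph{run} selects one option per instruction, in such a way that each value written in a cell is at most the value read from that cell by the next instruction that involves it.

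\begin{lemma}\label{lem:program}
Given a program of arity $d\geq1$ on $W$ registers, we can construct an instance $(G,c,k)$ of \pb that is a \textsc{Yes}-instance if and only if the program has a run. The graph $G$ has maximum degree at most $\Delta$ and comes with a path decomposition of width $W+\Ocal(d)$. The construction takes time polynomial in $W$, $k$, $\Delta$, and the size of the program.
\end{lemma}
\begin{proof}
Suppose that there are $L$ instructions. We extend the $s$-th of them to \emph{step} $s$ by adding, for each cell that it does not involve, an instruction on that cell alone whose options are all pairs $(y,y)$. This does not affect the existence of a run. Now each cell is involved in exactly one instruction of each step.

\smallskip\noindent\emph{Backbone and hubs.} The graph contains a path, called the \emph{backbone}, that starts with two vertices $\rho,\rho'$. Each later backbone vertex has exactly one neighbor outside the backbone. We create these vertices when we need them and fix their order below.

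For each register $j$ and each $s\in[L]$ we create a \emph{hub} $H=H_{j,s}$. For each $i\in[p]$, the hub has a \emph{write port} and a \emph{read port}, and each port has a vertex as its \emph{anchor}. If $\Delta$ is odd, $H$ is adjacent to a new backbone vertex and is the anchor of all its ports. If $\Delta$ is even, $H$ is adjacent to a new vertex $z=z_{j,s}$, which is adjacent to a new backbone vertex. In this case $z$ is the anchor of the first write port, and $H$ is the anchor of the other ports.

An instruction of step $s$ that involves cell $i$ of register $j$ \emph{owns} the $i$-th write port of $H_{j,s}$ and, if $s>1$, the $i$-th read port of $H_{j,s-1}$. An option that reads $y$ and writes $y'$ in this cell gives \emph{load} $y'-1$ to the write port and load $q_i-2-y$ to the read port. These loads lie in $[-1,q_i-2]$. A selection of options is a run if and only if, for every $i$ and every hub $H_{j,s}$ with $s<L$, the loads $x$ and $x'$ of its $i$-th write and read ports satisfy
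\begin{equation}\label{eq:load}
x+x'\leq q_i-3.
\end{equation}
This holds automatically if one of the two loads is $-1$.

\smallskip\noindent\emph{Gadgets.} For an instruction with $N$ options, we first build a digraph. It has \emph{choice nodes} $o_1,\ldots,o_N$. Whenever option $\ell$ gives a nonnegative load to a port $\pi$, it also has a \emph{fork} $g_{\ell,\pi}$, a \emph{companion} $g'_{\ell,\pi}$, and a \emph{merge node} $m_{\ell,\pi}$. The arcs form:
\begin{itemize}
\item the \emph{choice path} $o_1\to\cdots\to o_N$;
\item for each $\ell$, a \emph{fork path} from $o_\ell$ through all the forks $g_{\ell,\pi}$ to a new backbone vertex;
\item for each port $\pi$ that has a merge node, a \emph{merge path} through the nodes $m_{\ell,\pi}$, in increasing order of $\ell$, that ends at the anchor of $\pi$;
\item the single arcs $g'_{\ell,\pi}\to m_{\ell,\pi}$.
\end{itemize}
The \emph{weight} of $g'_{\ell,\pi}\to m_{\ell,\pi}$ is the load given to $\pi$ by option $\ell$. All other arcs have weight~0.

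We replace each arc $u\to v$ by a path $ufv$, and we join its \emph{midpoint} $f$ to a new backbone vertex $b_f$. We call $uf$ an \emph{outgoing} edge of $u$ and $fv$ an \emph{incoming} edge of $v$. We also join each fork to its companion. For a given hub, $e_i$ and $e'_i$ denote the last edges of the merge paths of its $i$-th write and read ports, when these paths exist. Hubs have degree at most $\Delta$, and all other vertices have degree at most~3.

\smallskip\noindent\emph{Costs.} All transitions cost 0, except for the following ones.
\begin{itemize}
\item The transition at $\rho'$ costs $k-h$.
\item At the midpoint $f$ of an arc $u\to v$, the transition $(uf,fv)$ costs the weight of the arc, $(vf,fb_f)$ costs $h$, and $(uf,fb_f)$ is forbidden.
\item We forbid the transition at each companion, the transition between two incoming edges of a merge node, and the transition between the outgoing edge of a fork and the edge to its companion.
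\item At a hub, $c(e_i,e'_i)=k+3-q_i$, unless $\Delta$ is even and $i=1$. In that case we set $c(e_1,zH)=k+1-h$, and $c(e'_1,e)=q-q_1$ for every other edge $e$ at $H$. Note that $q-q_1\geq1$, and that these two costs add up to $k+3-q_1$.
\end{itemize}

\noindent\emph{Pathwidth.} We first ignore the backbone. A gadget is covered by one bag for each option $\ell$. This bag contains the nodes of index $\ell$ and the midpoints of the arcs leaving them. For the choice path and for each of the at most $2d$ merge paths, it also contains the midpoint that follows the last node of index less than $\ell$, if there is one. These bags have size $\Ocal(d)$.

We concatenate the bags step by step. In step $s$ we first treat, together, the at most $d$ registers touched by the original instruction, and then the other registers one at a time. While register $j$ is being treated, we add $H_{j,s-1}$, $H_{j,s}$, and $z_{j,s}$ (those that exist) to the bags. We then keep $H_{j,s}$ until register $j$ is treated again. This gives width $W+\Ocal(d)$. Finally, we order the backbone vertices according to the first bag that contains their outside neighbor. After duplicating bags, the backbone can then be inserted with two more vertices per bag.

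\smallskip\noindent\emph{From a tree to a run.} Let $T$ be a spanning tree with $\diam(T)\leq k$, rooted at $\rho$. Every companion is a leaf of $T$, so it is not the parent of any vertex. Call an arc $u\to v$ \emph{active} if its midpoint $f$ is the parent of $u$. In that case $fb_f\notin E(T)$, so $v$ is the parent of $f$. If $v$ is a gadget node, its parent edge is therefore not $fv$. It is not another incoming edge, as that transition is forbidden, and it does not lead to a companion. Hence an arc leaving $v$ is active. Moreover, if the arc leaving a fork is active, then the edge to its companion is not in $T$, so the arc leaving the companion is active too.

Since $o_1$ has only outgoing edges, an arc leaving $o_1$ is active. Following active arcs, we reach the fork path of some option $\ell$, which we select. By the previous paragraph, if this option gives load $x\geq0$ to a port $\pi$, then $T$ contains the path that goes from $g'_{\ell,\pi}$ along the merge path to the anchor of $\pi$. This path has cost $x$.

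Suppose that the $i$-th write and read ports of a hub $H$ receive loads $x,x'\geq0$. The two corresponding paths lie in different gadgets. If both end at $H$, their union is a path of cost $x+x'+k+3-q_i$, and~\eqref{eq:load} follows. If $\Delta$ is even and $i=1$, the same argument applies once we know that $zH\in E(T)$.

Assume that $zH\notin E(T)$. As $e'_1$ is a child edge of $H$, the parent edge of $H$ is the last edge $e\neq e'_1$ of some merge path. Consider the merge nodes of that path together with the midpoints of the arcs incident to them. Apart from $e$, the edges leaving this set lead to companions or are of the form $fb_f$. Hence the path from $H$ to $\rho$ leaves the set by an edge $fb_f$, and it pays at least $h$ at $f$. It also pays $k-h$ at $\rho'$. Prepending $e'_1$ adds $q-q_1\geq1$, which contradicts $\diam(T)\leq k$. Thus the selected options form a run.

\smallskip\noindent\emph{From a run to a tree.} In a gadget with selected option $\ell$, we \emph{use} the arcs of the choice path up to $o_\ell$, the fork path of $\ell$, the arcs leaving the companions $g'_{\ell,\pi}$, and the merge paths from the nodes $m_{\ell,\pi}$ onwards. Each gadget node is the head of at most one used arc and the tail of at most one, and it is a tail if it is a head.

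Let $T$ contain the backbone and the paths of length one or two that attach the hubs to it. For a used arc $u\to v$, we add $uf$ and $fv$. For an unused arc, we add $fb_f$. A companion on no used arc is attached to its fork, and any other node on no used arc is attached by one of its incoming edges. Then $T$ is a spanning tree in which the gadgets form disjoint paths hanging from the backbone and from the anchors. A path hanging from the backbone costs $0$ or $h$. A path hanging from a port costs the load of that port.

The path from any vertex to the backbone costs at most $h$. Indeed, all loads are at most $h$, and for even $\Delta$ a path through $e'_1$ costs at most $(q_1-2)+(q-q_1)=h$. Hence a path of $T$ that meets the backbone costs at most $\max\{2h,\,h+(k-h)\}=k$. Consider a path that avoids the backbone. If it contains both $e_i$ and $e'_i$ at some hub, it costs at most $k$ by~\eqref{eq:load}. Otherwise, if $\Delta$ is even and the path contains $e_1$ and $zH$, it costs at most $(a-1)+(k+1-h)+(h-a)=k$. In all other cases it costs at most $2h$. Therefore $\diam(T)\leq k$.
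\end{proof}

To apply the lemma, we pack groups of Boolean variables into groups of registers, in the manner of Lokshtanov, Marx, and Saurabh~\cite{LMS}.

\begin{theorem}\label{thm:lower}
Assume the pw-SETH, and fix $k\geq0$, $\Delta\geq3$, and a real number $b$ with $0<b<\lambda$. Then \pb with this value of $k$ cannot be solved in time $b^w\cdot n^{\Ocal(1)}$ on graphs of maximum degree at most $\Delta$ given with a path decomposition of width $w$. In particular, this excludes $b=\beta-\varepsilon$ for odd $\Delta$ and $b=\beta/(2\Delta)$ for even $\Delta$.
\end{theorem}
\begin{proof}
We may assume that $b\geq1$. A \emph{block} consists of $t$ registers. It has $\lambda^t$ assignments, and the sum of its cells takes at most $tpq$ values. Hence, for $\gamma=\lfloor\log_2(\lambda^t/(tpq))\rfloor$, there are $2^\gamma$ assignments with the same sum. We call them \emph{codewords} and identify them with the strings of $\gamma$ bits. If a codeword is at most another one in every cell, then the two are equal. Since $\gamma/t\to\log_2\lambda$, we can fix $t$ such that $\gamma\geq1$ and $b^{t/\gamma}<2$.

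Let $\varphi$ be a 3-CNF formula with a path decomposition of width $w_0$ of its primal graph. We greedily assign one of $w_0+1$ \emph{slots} to each variable, so that variables in a common bag have different slots. We identify the slots with bit positions in $\lceil(w_0+1)/\gamma\rceil$ blocks. We also assign each clause to a bag that contains its variables.

We scan the bags in order. For each variable that first appears in the current bag, we create an instruction on all the cells of its block. Its options are the pairs of codewords that agree outside the slot of the variable. Then, for each clause assigned to the bag, we create an instruction on all the cells of the blocks of its variables. Its options are the pairs $(y,y)$ where $y$ consists of codewords whose bits satisfy the clause.

In any run, a codeword read from a block equals the last codeword written in it. The slot of a variable therefore keeps its value from the introduction of the variable to its last bag. It follows that the program has a run if and only if $\varphi$ is satisfiable. The arity is at most $3tp=\Ocal(1)$, so Lemma~\ref{lem:program} yields, in polynomial time, an equivalent instance of width $(t/\gamma)w_0+\Ocal(1)$. An algorithm as in the statement would decide $\varphi$ in time $(b^{t/\gamma})^{w_0}\cdot|\varphi|^{\Ocal(1)}$, contradicting the pw-SETH.
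\end{proof}

\section{A polynomial-time algorithm on subcubic graphs of treewidth two}\label{sec:poly}

In this section the costs are encoded in binary, so a table cannot be indexed by all possible heights. We assemble the graph from parts with at most two boundary edges. If the tree does not pass through such a part, only linearly many pairs of heights matter. If it does, the outgoing height is a function of the incoming one, and we evaluate this function only where it is needed.

\begin{theorem}\label{thm:poly}
The \pb problem can be solved in polynomial time on graphs with $\tw\leq2$ and $\Delta\leq3$.
\end{theorem}
\begin{proof}
As $\tw\leq2$, some vertex has degree at most two. We attach a new leaf $\rho$ to it, and give cost 0 to the new transitions. This does not change the answer. All spanning trees will be rooted at $\rho$.

\smallskip\noindent\emph{Pieces.} A \emph{piece} is a connected set $X\subseteq V(G)\setminus\{\rho\}$ with at most two \emph{boundary edges}, that is, edges with exactly one endpoint in $X$. We maintain a partition of $V(G)\setminus\{\rho\}$ into pieces and single vertices of degree three, called \emph{branch vertices}. Initially all parts are singletons. A \emph{link} between two distinct vertices $s,t$ is an edge $st$, or a piece of the partition with one boundary edge to $s$ and one to $t$. As long as possible, we merge into a new piece:
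\begin{itemize}
\item[(A)] two adjacent pieces;
\item[(B)] a branch vertex and a piece all of whose boundary edges end at that vertex; or
\item[(C)] two branch vertices and two links between them.
\end{itemize}
The pieces taking part in a merge are the \emph{children} of the new piece.

Suppose that no rule applies and that a branch vertex remains. By (A) and (B), every edge at a branch vertex starts a link to another branch vertex or to $\rho$. By (C), no two links join the same two branch vertices, and only one link ends at $\rho$. Thus $G$ has a simple minor in which one vertex has degree two and all the others have degree three. This is impossible, because a graph of treewidth at most two with more than one vertex has two vertices of degree at most two. As $G-\rho$ is connected, the process ends with the single piece $V(G)\setminus\{\rho\}$.

\smallskip\noindent\emph{Partial solutions.} Let $X$ be a piece with boundary edges $a$ and $b$. If there is only one, $b$ is a dummy edge that is never used. A \emph{partial solution} chooses a parent edge for each vertex of $X$, in such a way that following parent edges always leads out of $X$. It may have an \emph{input}, which is an unchosen boundary edge that is treated as a child edge with a prescribed height $x\in[0,k]$. Heights are computed by~\eqref{eq:height} and must satisfy~\eqref{eq:valid} at the vertices of $X$. Unused edges have height $\bot$, which is smaller than all integers.

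Let $\Pcal_X$ be the set of coordinatewise minimal pairs $(\eta(a),\eta(b))$ over the partial solutions without input. Let $F_X(a,x)$ be the least value of $\eta(b)$ over the partial solutions with input $a$ of height $x$, or $\infty$ if there is none. We define $F_X(b,x)$ symmetrically. An evaluation of $F_X$ is called a \emph{query} to $X$. The instance is a \textsc{Yes}-instance if and only if $\Pcal_{V(G)\setminus\{\rho\}}\neq\emptyset$.

We compute $\Pcal_X$ and answer queries to $X$ by the same procedure. The piece $X$ consists of at most two children and at most two single vertices, and only $\Ocal(1)$ edges leave these parts. We try all ways of declaring each such edge to be unused or the parent edge of one of its endpoints, and we orient it away from that endpoint. We require that exactly one edge leaves each single vertex, that at least one leaves each child, that the parts form no directed cycle, and that the input, if any, is the only edge entering $X$.

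For each child $Y$ that no edge enters, we try all pairs of $\Pcal_Y$ that match the orientation. We then compute the remaining heights in topological order, using~\eqref{eq:height} at single vertices and one query for each child that an edge enters. Outcomes that violate~\eqref{eq:valid} are discarded.

Each of these $\Ocal(|\Pcal_Y|\cdot|\Pcal_{Y'}|+|\Pcal_Y|+|\Pcal_{Y'}|+1)$ trials, where $Y,Y'$ are the children, either fails or describes a partial solution of $X$. Conversely, take any partial solution of $X$ and process the children in topological order. If no edge currently enters the child $Y$, replace its solution by one that realizes a pair of $\Pcal_Y$ that is not larger. Otherwise, replace it by one that realizes $F_Y$ for its current input. No height increases, and the only possible change of orientation is that an edge becomes unused. We end with a partial solution that the procedure finds and that is at least as good as the original one. Hence the procedure is correct.

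\smallskip\noindent\emph{Number of minimal pairs.} We show by induction that $|\Pcal_X|\leq2|X|$. Note that a pair of $\Pcal_X$ is determined by either of its coordinates. In particular, at most two pairs contain $\bot$. If $X$ has only one boundary edge, or is a singleton, or arises from (B), then all pairs contain $\bot$ and we are done.

Suppose that $X$ has two boundary edges and arises from (A), with children $Y$ and $Y'$. These are joined by a single edge, so one of them has no input. Thus each pair of $\Pcal_X$ inherits its $a$-coordinate from a minimal pair of the child incident to $a$, or its $b$-coordinate from a minimal pair of the other child. Hence $|\Pcal_X|\leq|\Pcal_Y|+|\Pcal_{Y'}|\leq 2|X|$.

Suppose that $X$ arises from (C), with branch vertices $s\in a$ and $t\in b$. For a pair without $\bot$, the parent edges of $s$ and $t$ are $a$ and $b$, so no child has an input. By~\eqref{eq:height}, $\eta(a)$ is $0$ or $y+c(a,e)$, where $e$ joins $s$ to a child $Y$ and $y$ is the $e$-coordinate of a pair of $\Pcal_Y$. Hence $|\Pcal_X|\leq3+\sum_Y|\Pcal_Y|\leq2|X|$.

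\smallskip\noindent\emph{Number of queries.} We compute the sets $\Pcal_X$ bottom-up, answer queries recursively, and store all answers. Let $N_X$ be the total number of distinct queries to $X$, and let $Y$ be a child of $X$. The computation of $\Pcal_X$ makes $\Ocal(n^2)$ queries to $Y$.

Consider a query $(a,x)$ to $X$. In case (A) it causes at most one query to $Y$, and in case (B) it causes none. In case (C), the parent edge of $t$ is $b$, so $Y$ has an input only if the edge $e$ from $s$ to $Y$ is the parent edge of $s$. By~\eqref{eq:height}, the height of $e$ is then $x+c(a,e)$ or $y+c(e',e)$, where $e'$ is the third edge at $s$ and $y$ is a coordinate of a minimal pair of the other child. The values of the second kind belong to a set of size $\Ocal(n)$ that does not depend on $x$.

Therefore $N_Y\leq N_X+\Ocal(n^2)$. The last piece receives no query, so each of the $\Ocal(n)$ pieces receives $\Ocal(n^3)$ distinct queries. Each query takes $\Ocal(n^2)$ trials on numbers of $\Ocal(\log(k+2))$ bits, and the theorem follows.
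\end{proof}

The problem is trivial on trees and cycles, and it is \np-hard on graphs with $\tw\leq3$ and $\Delta\leq3$~\cite{BGPSST}. Theorems~\ref{thm:np} and~\ref{thm:poly} cover all remaining cases.

\begin{corollary}
Fix positive integers $t$ and $d$. On graphs with $\tw\leq t$ and $\Delta\leq d$, the \pb problem is polynomial if $t=1$, or $d\leq2$, or $(t,d)=(2,3)$, and it is \np-hard otherwise.
\end{corollary}

\section{A faster FPT algorithm parameterized by $k+\tw+\Delta$}\label{sec:fpt}

We now prove our main result. We assume that $\Delta\geq3$.

\begin{theorem}\label{thm:fpt}
There is an absolute constant $C$ such that, given a tree decomposition of width $w$, the \pb problem can be solved deterministically in time $(C\Delta^2\beta)^{w+1}\cdot(n+k)^{\Ocal(1)}$. In particular, it can be solved in time $(k+2)^{\Ocal(\Delta\cdot\tw)}\cdot n^{\Ocal(1)}$ when no decomposition is given.
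\end{theorem}

We first make the problem local. A \emph{budget} at a vertex $v$ is a vector $x\in(\{\bot\}\cup[0,k])^{E(v)}$. It is \emph{feasible} if $x_e+x_f+c(e,f)\leq k$ for all distinct $e,f\in E(v)$ with $x_e,x_f\neq\bot$. A family $(x^v)_{v\in V(G)}$ of budgets \emph{fits} a spanning tree $T$ if $x^u_e$ and $x^v_e$ are integers of sum $k$ for each edge $e=uv$ of $T$, and $x^u_e=x^v_e=\bot$ for each other edge $e=uv$.

\begin{lemma}\label{lem:budget}
A spanning tree $T$ satisfies $\diam(T)\leq k$ if and only if some family of feasible budgets fits $T$.
\end{lemma}
\begin{proof}
Suppose that $\diam(T)\leq k$, and root $T$ arbitrarily. For an edge $e=uv$ of $T$, where $u$ is the parent of $v$, set $x^u_e=\eta(e)$ and $x^v_e=k-\eta(e)$. Feasibility follows from~\eqref{eq:valid} for two child edges, and from~\eqref{eq:height} for a parent edge and a child edge.

Conversely, suppose that feasible budgets fit $T$, and let $v_0e_1v_1\ldots e_\ell v_\ell$ be a path of $T$. For $1\leq i<\ell$ we have
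\[
c(e_i,e_{i+1})\leq k-x^{v_i}_{e_i}-x^{v_i}_{e_{i+1}}=x^{v_{i-1}}_{e_i}-x^{v_i}_{e_{i+1}}.
\]
The sum of the right-hand sides telescopes and is at most $k$.
\end{proof}

Next we compress the set of feasible budgets at a vertex. A \emph{monotone system} $S$ consists of $m$ variables with finite totally ordered domains $D_1,\ldots,D_m$, and of a symmetric \emph{conflict} relation between values of distinct variables. We require that if two values conflict, then they still conflict after either one is increased. A \emph{solution} is an assignment without conflicts. The feasible budgets at a vertex are the solutions of such a system, in which $\bot$ is the smallest value.

Let $\zeta$ be an indeterminate. A \emph{term} is a function $x\mapsto\gamma\prod_{i=1}^m\phi_i(x_i)$, where $\phi_i:D_i\to\{0,1,\zeta\}$ and $\gamma$ is a possibly empty product of at most $m$ factors from $\{\zeta^{-1},1-\zeta^{-1}\}$. An \emph{expansion} of $S$ is a list of terms whose sum, at every assignment $x$, is a polynomial in $\zeta$ with a constant coefficient that is positive if $x$ is a solution and zero otherwise. Its \emph{length} is the number of terms.

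Each solution $y$ gives a term, namely the indicator function of $\{x\mid x\leq y\}$, and the maximal solutions give an expansion in this way. This expansion can be too long for our purposes. For domains of size two, the maximal solutions can be the maximal independent sets of any graph, and disjoint triangles have $3^{m/3}>2^{m/2}$ of them~\cite{MM}. The indeterminate allows us to overcome this, as in the notion of border rank~\cite{Bi}.

\begin{lemma}\label{lem:expansion}
Every monotone system $S$ with domain sizes $r_1,\ldots,r_m$ has an expansion of length at most $\mu(S):=\sqrt{r_1\cdots r_m}$. It can be computed in time $(\mu(S)+1)\cdot(m+\sum_ir_i)^{\Ocal(1)}$.
\end{lemma}
\begin{proof}
We use four observations.
\begin{itemize}
\item[(a)] Suppose that the solutions of $S$ are covered by those of several systems, called \emph{branches}, obtained by restricting domains. Then the concatenation of their expansions, with each $\phi_i$ extended by zeros, is an expansion of $S$.
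\item[(b)] If the two smallest values of variable $i$ are in no conflict, then the smallest one can be deleted. To restore it, let each $\phi_i$ take the same value on both.
\item[(c)] If the variables split into two sets with no conflict between them, then the product of expansions for the two sets is an expansion of $S$.
\item[(d)] If every conflict involves a variable of a set $I$, then there is an expansion of length at most $\prod_{i\in I}r_i$. Indeed, the solutions with prescribed values on $I$ form a Cartesian product.
\end{itemize}

We proceed by induction on $\sum_ir_i$. A system with an empty domain has an empty expansion, and a system without variables has an expansion of length one. A value that conflicts with the smallest value of another variable is in no solution, so we delete it. After this, a variable with a single value is in no conflict, so we remove it. We may thus assume that all $r_i\geq2$ and that the smallest values are in no conflict.

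The \emph{share} of a branch $S'$ is $\mu(S')/\mu(S)$, possibly after applying (b) to $S'$. By (a) and induction, it is enough to find smaller branches whose shares add up to at most~1.

Write $j\to i$ if the largest value of $j$ conflicts with the second smallest value of $i$. In other words, the largest value of $j$ forces $i$ to take its smallest value. If a variable has in-degree zero in this digraph, we apply (b) and induction. We are left with three cases.

\smallskip\noindent\emph{Case 1: some variable $i$ has a unique in-neighbor $j$.} The second smallest value of $i$ conflicts with exactly the $s$ largest values of $j$, for some $s\in[r_j-1]$. In the first branch, $j$ takes one of these values and $i$ takes its smallest value. In the second branch, $j$ takes one of its other values, and (b) applies to $i$. By the Cauchy--Schwarz inequality, the shares add up to
\[
\frac{\sqrt{1\cdot s}+\sqrt{(r_i-1)(r_j-s)}}{\sqrt{r_ir_j}}\leq1.
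\]

For $i\neq j$, let $r_{i|j}\geq1$ be the number of values of $i$ that do not conflict with the largest value of $j$, and let $P_j=\prod_{i\neq j}r_i/r_{i|j}$.

\smallskip\noindent\emph{Case 2: $P_j\geq4r_j-2$ for some $j$.} We branch on whether $j$ takes its largest value, and if it does we delete the values that conflict with it. Since $4r_j-2\geq(\sqrt{r_j}+\sqrt{r_j-1})^2$, we have $P_j^{-1/2}\leq\sqrt{r_j}-\sqrt{r_j-1}$. Hence the shares add up to
\[
\frac{P_j^{-1/2}+\sqrt{r_j-1}}{\sqrt{r_j}}\leq1.
\]

\noindent\emph{Case 3: all in-degrees are at least two, and $P_j<4r_j-2$ for all $j$.} Call two variables \emph{adjacent} if their largest values conflict. By monotonicity, all conflicts are between adjacent variables. Each variable $i$ adjacent to $j$ contributes a factor of at least $r_i/(r_i-1)$ to $P_j$, and it contributes $r_i$ if $j\to i$. We claim that each component of the adjacency graph is a cycle, that its domains all have size 2 or all have size 3, and that $j\to i$ whenever $i$ and $j$ are adjacent.

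The integer $Q_j=\prod_{i:\,j\to i}r_i$ is at most $P_j$, so $Q_j\leq4r_j-3$. Let $\hat r_i=r_i$ if $r_i\leq4$ and $\hat r_i=r_i-1$ otherwise, and let $\hat Q_j=\prod_{i:\,j\to i}\hat r_i\leq Q_j$. If $r_j=4$ or $r_j\geq6$, then $\hat Q_j\leq4r_j-3<\hat r_j^{\,2}$. If $r_j$ is 2, 3, or 5, then $Q_j$ is at most 5, 9, or 17, respectively. As 5 and 17 are prime, we get $\hat Q_j\leq\hat r_j^{\,2}$ in these cases too. On the other hand, all in-degrees are at least two, so $\prod_j\hat Q_j\geq\prod_i\hat r_i^{\,2}$. Therefore $\hat Q_j=\hat r_j^{\,2}$ for all $j$. This leaves the following possibilities for the domain sizes of the out-neighbors of $j$:
\[
r_j=2:\ (2,2)\text{ or }(5);\qquad r_j=3:\ (3,3);\qquad r_j=5:\ (2,2,2,2).
\]
Suppose that $r_j=2$ and that $j$ has an out-neighbor of size 5. Since $j$ has two in-neighbors, it is adjacent to a second variable, and so $P_j\geq5\cdot\frac54>6$, a contradiction. A variable of size 5 would thus have no in-neighbor, so there is none. Hence each $j$ has exactly two out-neighbors, both of size $r_j\in\{2,3\}$. A third adjacent variable would give $P_j\geq\frac32r_j^2\geq4r_j-2$. This proves the claim.

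By (c), we may assume that $S$ is a single cycle of length $m$ with domains of size $r\in\{2,3\}$. If $m$ is even, we apply (d) to every second variable. So let $m$ be odd.
\begin{itemize}
\item Let $r=2$ and $m=3$, and identify the domains with $\{0,1\}$. The solutions are given by $x_1+x_2+x_3\leq1$. The function
\[
(1-\zeta^{-1})\,(1-x_1)(1-x_2)(1-x_3)+\zeta^{-1}\,\zeta^{x_1}\zeta^{x_2}\zeta^{x_3}
\]
equals $1,1,\zeta,\zeta^2$ when $x_1+x_2+x_3=0,1,2,3$, respectively. It is an expansion of length $2<2^{3/2}$.

\item Let $r=2$ and $m\geq5$, and let $j,l$ be the neighbors of a variable $i$. We use the branches $x_j=1$, $(x_j,x_l)=(0,1)$, and $(x_j,x_l)=(0,0)$. The first fixes three variables, and the second fixes four. The third fixes two, and (b) applies to $i$. The shares add up to $2^{-3/2}+2^{-2}+2^{-3/2}<1$.

\item Let $r=3$, and suppose that no two middle values conflict. Let $j,l$ be the neighbors of a variable $i$. In the three branches, $j$ takes its largest value, or $l$ does, or neither does. Each of the first two fixes three variables, and in the third (b) applies to $i$. The shares add up to $2\cdot3^{-3/2}+(2/3)^{3/2}<1$.

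\item Let $r=3$, and suppose that the middle values of $j$ and $i$ conflict. We branch on the value of $j$. Its largest value fixes both of its neighbors, and its middle value fixes $i$. In the three branches, the remaining variables form paths with $m-3$, $m-2$, and $m-1$ vertices. We apply (d) to the fixed variables together with a minimum vertex cover of the path. The total length is at most $(1+1+3)\cdot3^{(m-3)/2}<3^{m/2}$.
\end{itemize}

This completes the induction. The proof is a recursive algorithm of depth at most $\sum_ir_i$. The values of $\mu$ on each level of the recursion add up to at most $\mu(S)$, and each is at least 1 when the domains are nonempty. The bound on the running time follows.
\end{proof}

When $\Delta$ is odd and $k$ is large, we need a further argument to round the exponent $\Delta/2$ down.

\begin{lemma}\label{lem:odd}
Let $v$ be a vertex of odd degree $m$, where $q\geq m^2$. Restrict each coordinate of the budgets at $v$ to an interval of at most $q$ integers, possibly together with $\bot$. The resulting system has an expansion of length at most $4m\,q^{(m-1)/2}$, which can be computed in time $q^{(m-1)/2}\cdot(k+m)^{\Ocal(1)}$.
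\end{lemma}
\begin{proof}
It suffices to list a set of solutions of this size that contains all the maximal ones. For each $U\subseteq E(v)$ of even size, fix a partition $M_U$ of $U$ into pairs that maximizes $c(M_U)=\sum_{\{e,f\}\in M_U}c(e,f)$. It can be found in polynomial time as a maximum weight perfect matching.

Let $x$ be a maximal solution. Call a pair $\{e,f\}$ \emph{tight} if $x_e,x_f\neq\bot$ and $x_e+x_f+c(e,f)=k$. Let $M$ be a maximal family of disjoint tight pairs, and let $U$ be their union. Then
\[
\sum_{e\in U}x_e=\frac{k|U|}2-c(M)\geq\frac{k|U|}2-c(M_U)\geq\sum_{e\in U}x_e,
\]
where the last inequality is the sum of the constraints for the pairs of $M_U$. Hence all pairs of $M_U$ are tight, and there are at most $q^{|U|/2}$ possibilities for the restriction of $x$ to $U$.

Now let $e\notin U$ with $x_e\neq\bot$. As $x$ is maximal, either $x_e$ is the largest value of its domain, or $e$ forms a tight pair with some $f$. In the latter case $f\in U$, by the maximality of $M$. In both cases, $x_e$ is the largest value of its domain that has no conflict with the values on $U$. So there are at most two possibilities for each coordinate outside $U$. Summing over $j=m-|U|$ and using $m\leq\sqrt q$, we see that the number of candidates is at most
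\[
\sum_{j\text{ odd}}\binom mj2^jq^{(m-j)/2}\leq m\,q^{(m-1)/2}\sum_{j\text{ odd}}\frac{2^j}{j!}<4m\,q^{(m-1)/2}.
\]
We keep the candidates that are solutions.
\end{proof}

It remains to combine the expansions along the tree decomposition. We enforce connectivity by the determinant method of Bodlaender \emph{et al}.~\cite{BCKN}, which we express in an exterior algebra; see also~\cite{Wl}.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let $v$ be a vertex of degree $m$. Since $2(h+1)>k$, a feasible budget at $v$ has at most one entry larger than $h$. The feasible budgets are therefore covered by $m+1$ systems. In the first, all domains are $\{\bot\}\cup[0,h]$. In each of the others, one domain is replaced by $[h+1,k]$. All these domains have size at most $q$.

By Lemma~\ref{lem:expansion}, each system has an expansion of length at most $q^{m/2}$. This is at most $\beta$ unless $m=\Delta$ is odd. In that case it is at most $\Delta\beta$ if $q<\Delta^2$, and otherwise Lemma~\ref{lem:odd} gives length at most $4\Delta\beta$. Concatenating, we obtain an expansion $\Phi_v$ of the system of all feasible budgets at $v$, of length at most
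\[
R=4\Delta(\Delta+1)\beta.
\]
Let $\Phi_v(x)$ denote the sum of its terms at $x$, and define
\[
Z=\sum_T\ \sum_{(x^v)\text{ fits }T}\ \prod_{v\in V(G)}\Phi_v(x^v),
\]
where $T$ ranges over the spanning trees of $G$. Then $Z$ is a polynomial in $\zeta$. By Lemma~\ref{lem:budget}, its constant coefficient is positive if and only if we have a \textsc{Yes}-instance. So it suffices to compute $Z$.

Let $\tau$ range over the ways of choosing one term $\tau_v=\gamma_v\prod_{e\in E(v)}\phi_{v,e}$ from each $\Phi_v$. For an edge $e=uv$, let
\[
A_e=\sum_{i=0}^k\phi_{u,e}(i)\,\phi_{v,e}(k-i)\qquad\text{and}\qquad B_e=\phi_{u,e}(\bot)\,\phi_{v,e}(\bot).
\]
These depend only on $\tau_u$ and $\tau_v$. By distributivity,
\[
Z=\sum_\tau\ \prod_v\gamma_v\ \sum_T\ \prod_{e\in E(T)}A_e\prod_{e\notin E(T)}B_e.
\]

Consider the exterior algebra over $\mathbb Z[\zeta,\zeta^{-1}]$ with generators $\xi_v,\bar\xi_v$ for $v\in V(G)$. Let $\omega_v=\xi_v\bar\xi_v$, and let $\theta_e=(\xi_u-\xi_v)(\bar\xi_u-\bar\xi_v)$ for $e=uv$. These elements have even degree, so they commute with all others. Fix a vertex $\rho$. For $F\subseteq E(G)$, the coefficient of $\prod_v\omega_v$ in $\omega_\rho\prod_{e\in F}\theta_e$ is zero unless $|F|=n-1$. In that case it is the square of the determinant of the oriented incidence matrix of $F$ without the row of $\rho$. This square is 1 if $F$ is a spanning tree, and 0 otherwise. Hence $Z$ is the coefficient of $\prod_v\omega_v$ in
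\begin{equation}\label{eq:Z}
\sum_\tau\ \omega_\rho\prod_v\gamma_v\prod_{e\in E(G)}(B_e+A_e\theta_e).
\end{equation}

We evaluate this coefficient on a nice tree decomposition. For each node $t$ with bag $X_t$, and each choice of terms $(\tau_v)_{v\in X_t}$, the table of $t$ stores an even element of the subalgebra generated by $\{\xi_v,\bar\xi_v\mid v\in X_t\}$.
\begin{itemize}
\item At a \emph{leaf node}, the only entry is 1.
\item At a \emph{vertex-introduce node}, we copy the entry of the child for each term of the new vertex.
\item At an \emph{edge-introduce node} for $e$, we multiply each entry by $B_e+A_e\theta_e$.
\item At a \emph{join node}, we multiply the entries of the two children that have the same index.
\item At a \emph{forget node} for $v$, we multiply each entry by $\gamma_v$, and also by $\omega_\rho$ if $v=\rho$. We keep only the monomials divisible by $\omega_v$, remove this factor from them, and sum over $\tau_v$.
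\end{itemize}
Each factor of~\eqref{eq:Z} is included exactly once. When $v$ is forgotten, no remaining factor depends on $\tau_v$, $\xi_v$, or $\bar\xi_v$, which justifies the last rule. Hence the entry at the root is $Z$.

A table has at most $R^{w+1}$ entries, and each entry has at most $4^{w+1}$ coefficients. These are Laurent polynomials with exponents of absolute value $\Ocal(n^2)$ and integer coefficients of $(n+k)^{\Ocal(1)}$ bits. Multiplying entries naively, we process a node in time $(16R)^{w+1}\cdot(n+k)^{\Ocal(1)}$. This proves the first statement. For the second, we first compute a tree decomposition of width at most $5\tw+4$ in time $2^{\Ocal(\tw)}\cdot n$~\cite{BDDFLP}.
\end{proof}

\section{Polynomially bounded costs}\label{sec:polycosts}

For costs bounded by a polynomial in $n$, Baste \emph{et al}.~\cite{BGPSST} proved that \pb is in {\sf XP} and {\sf W}[1]-hard parameterized by $\tw+\Delta$. Our results give the right order of the exponent, and they show that the hardness persists when either parameter is a constant.

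\begin{theorem}\label{thm:w1}
With polynomially bounded costs, the \pb problem can be solved in time $n^{\Ocal(\Delta\cdot\tw)}$. It is {\sf W}[1]-hard parameterized by $\tw$ when $\Delta\leq3$, and parameterized by $\Delta$ when $\tw$ is at most some absolute constant. Under the ETH, it cannot be solved in time $f(\Delta,\tw)\cdot n^{o(\Delta\cdot\tw)}$ for any computable $f$, even in either of these two cases.
\end{theorem}
\begin{proof}
We may assume that $k=n^{\Ocal(1)}$, so the upper bound follows from Theorem~\ref{thm:fpt}.

For the lower bounds, consider an instance of $t$-\textsc{Clique} with $t\geq3$, vertex set $[0,N-1]$, and at least one edge. Set $k=2N-4$, so that $q=N$. Choose any positive integers $p$ and $W$ with $2t\leq pW\leq4t$, and set $\Delta=2p+1$. Among the cells of $W$ registers, we reserve two for each $i\in[t]$, and we encode a vertex $y$ in them as $(y,N-1-y)$. For each pair $i<j$ in $[t]$, we create an instruction on the four corresponding cells. It has one option for each ordered pair of adjacent vertices, which reads and writes their encodings.

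Distinct encodings are incomparable, so a run uses the same vertex for $i$ in all instructions. Hence a run exists if and only if there is a clique of size $t$. Lemma~\ref{lem:program} yields an equivalent instance of polynomial size and treewidth $W+\Ocal(1)$, so $\Delta\cdot\tw=\Ocal(t)$. Its costs are at most $k+1<2N$, and it has at least $N$ vertices. The choices $(p,W)=(1,2t)$ and $(p,W)=(2t,1)$ give the two cases of the statement.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Under the pw-SETH, the best base of the exponential dependence of \pb on the treewidth is $(\lfloor k/2\rfloor+2)^{\lfloor\Delta/2\rfloor}$, up to a factor polynomial in $\Delta$. We have not determined the base exactly: our bounds differ by a factor $\Ocal(\Delta^2)$ for odd $\Delta$ and $\Ocal(\Delta^3)$ for even $\Delta$. It is natural to ask whether the true value is $\Theta(\beta)$.

Our reductions use forbidden transitions, whose cost grows with $k$. They therefore do not answer the question of~\cite{BGPSST} of whether the problem is \fpt parameterized by $\tw+\Delta$ when all costs are bounded by a constant. Finally, Lemma~\ref{lem:expansion} holds for arbitrary monotone systems, so it may be useful for other problems with pairwise constraints between the edges at a vertex.

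\end{document}
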